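\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Pn}{\mathcal P_n}
\newcommand{\mC}{\mathcal C}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa_n}
\newcommand{\vep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\toP}{\stackrel{\P}{\to}}

\begin{document}

\title[Clique counts in the full parameter range]{Gaussian and stable limit theorems for clique counts in the hyperbolic random geometric graph: the full parameter range}
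\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 60D05, 60F17. Secondary 60G52, 60G70.}
\keywords{hyperbolic random geometric graph, clique counts, stable limit theorem, central limit theorem, extreme value theory}

\begin{abstract}
We determine the fluctuations of the number of $m$-cliques in the $d$-dimensional hyperbolic random geometric graph for all $m\ge3$, $d\ge2$ and all values $\al>0$ of the radial parameter, critical values included. Hirsch, Owada and Tong proved a functional $2\al$-stable limit theorem for $\frac{2m-3}{2m-2}<\al<1$ and left the range $\frac12<\al<\frac{2m-3}{2m-2}$ open. We show that this range contains a further phase transition. The limit is stable with index $\al/((m-1)\al-m+2)$ above $\al=\frac{2m-4}{2m-3}$, and it is Gaussian at and below this value. For every $\al>\frac12$ we also find the joint limit with the maximal number of cliques rooted at a vertex. As $\al$ decreases, this maximum has Fr\'echet, Gumbel, Weibull and finally Gaussian fluctuations; for triangles only the first type occurs. As an application, we obtain the limit law of the global clustering coefficient for all $\frac12<\al<1$.
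\end{abstract}

\maketitle

\section{Introduction}

The hyperbolic random geometric graph of Krioukov et al.\ \cite{KPKVB} produces power-law degrees and clustering from a single geometric rule. We use the $d$-dimensional version of \cite{OY,HOT}. Fix $d\ge2$ and $\al>0$, put $R_n:=\frac{2}{d-1}\log n$, and let $B(o,R_n)$ be the ball of radius $R_n$ about the origin of the Poincar\'e ball of curvature $-1$. Let $X_1,X_2,\dots$ be i.i.d.\ points of $B(o,R_n)$ with uniform direction and, independently, with distance from $o$ having density proportional to $\sinh^{d-1}(\al r)$ on $[0,R_n]$. Let $N_n$ be an independent Poisson variable with mean $n$. The vertex set is the Poisson process $\Pn=\{X_1,\dots,X_{N_n}\}$, and two vertices are adjacent if their hyperbolic distance is at most $R_n$. The average degree is bounded exactly when $\al>\frac12$, and the degrees then have tail index $2\al$.

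The first-order behavior of clique counts is well understood. Bl\"asius, Friedrich and Krohmer \cite{BFK} found the order of their expectation for $d=2$. Michielan and Stegehuis \cite{MS} proved laws of large numbers in the related geometric inhomogeneous random graph. In both works the typical $m$-clique changes at $\al=\frac{m-1}{m}$, from one on vertices of bounded degree to one on vertices of degree about $\sqrt n$. Second-order results are available for sub-tree counts \cite{OY} and for the largest degrees \cite{Gas}. In the age-dependent random connection model, subgraph counts are known to have stable limits in a heavy-tailed regime \cite{HO} and Gaussian limits in a light-tailed one \cite{HLO}.

The work closest to ours is that of Hirsch, Owada and Tong \cite{HOT}. They assign each $m$-clique to its most central vertex and study the partial sums and partial maxima of the resulting counts. For $\frac{2m-3}{2m-2}<\al<1$ they prove joint convergence to a $2\al$-stable L\'evy process and an extremal Fr\'echet process \cite[Theorem 3.1]{HOT}. This interval shrinks as $m$ grows, and the range $\frac12<\al<\frac{2m-3}{2m-2}$ is posed as an open problem in \cite[Remark 3.3]{HOT}.

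We solve this problem and also treat all remaining values of $\al$. The result for the clique count is summarized below. The fifth row is the theorem of \cite{HOT}.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c}
range of $\al$ & order of fluctuations & limit process\\ \hline
$0<\al<\frac{2m-4}{2m-3}$ & $n^{(1-\al)(m-1/2)}$ & Gaussian, not Brownian\\
$\al=\frac{2m-4}{2m-3}$ & $n^{(1-\al)(m-1/2)}\sqrt{\log n}$ & Brownian motion\\
$\frac{2m-4}{2m-3}<\al<\frac{2m-3}{2m-2}$ & $n^{(1-\al)(2m-2-(m-2)/\al)}$ & stable, index $\frac{\al}{(m-1)\al-m+2}$\\
$\al=\frac{2m-3}{2m-2}$ & $n^{1/(2\al)}\log n$ & stable, index $2\al$\\
$\frac{2m-3}{2m-2}<\al<1$ & $n^{1/(2\al)}$ & stable, index $2\al$\\
$\al=1$ & $\sqrt{n\log n}$ & Brownian motion\\
$\al>1$ & $\sqrt n$ & Gaussian
\end{tabular}
\end{center}
Thus Gaussian fluctuations return when the degree tails become heavy enough. The maximum has its own transitions, at $\al=\frac{m-2}{m-1}$ and $\al=\frac{2m-4}{2m-1}$.

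The reason is a saturation effect. A hub of degree $w\gg\sqrt n$ is adjacent to all vertices of degree much larger than $n/w$. For $\al<\frac{2m-3}{2m-2}$ the cliques that a hub gains by increasing its degree lie on vertices of degree about $n/w$, and their number grows sublinearly in $w$. The tail of the per-vertex count therefore becomes \emph{lighter} as $\al$ decreases. Once it has a finite second moment, the $n^{1-\al}$ vertices of degree about $\sqrt n$ take over and produce a central limit theorem. For triangles in the non-geometric Chung--Lu model, the same sublinear growth appears in the large deviation analysis of Stegehuis and Zwart \cite{SZ}.

As in \cite{HO,HOT}, we compare the count at a vertex with its conditional mean. We combine this with the first-order projection of a Poisson $U$-statistic \cite{RS}, and with Kallenberg's principle \cite{Kal} that partial sums of an exchangeable sequence are determined by its total, its sum of squares and its largest terms. The main new estimates are exact asymptotics for the cliques at a hub and a bound on overlapping cliques. We do not treat the maximum in the dense range $\al\le\frac12$, nor subgraphs other than cliques.

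Section \ref{s:count} deals with the clique count, Section \ref{s:max} with the maximum, and Section \ref{s:cc} with the clustering coefficient. Auxiliary facts are proved in the Appendix. We write $\Rightarrow$ for weak convergence and $\toP$ for convergence in probability. Spaces of c\`adl\`ag functions carry the $J_1$ topology. The letters $c,C$ denote positive constants that may change from line to line, and $a_+=a\vee0$.

\section{Clique counts}\label{s:count}

Put $q:=d-1$ and let $\sigma$ be the uniform distribution on the unit sphere $\Sph^q\subset\R^d$. We write the point at distance $r$ from $o$ in direction $\theta$ as $x=(w,\theta)$, where
$$
w:=e^{q(R_n-r)/2}\in[1,n]
$$
is its \emph{weight}. Heavier points are closer to the origin. By Lemma \ref{l:geom}, the weights have approximately the Pareto tail $w^{-2\al}$, and two points are adjacent approximately when $|\theta-\theta'|\le2(ww'/n)^{1/q}$.

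Fix $m\ge3$. Let $\mC_{m,n}(x)$ be the number of $m$-cliques of $\Pn\cup\{x\}$ whose heaviest vertex is $x$. Let $K_{m,n}:=\sum_{x\in\Pn}\mC_{m,n}(x)$ be the total number of $m$-cliques and $\mu_n:=\E[K_{m,n}]/n$. We study
$$
S_n(t):=\sum_{i=1}^{[N_nt]}\big(\mC_{m,n}(X_i)-\mu_n\big),\qquad M_n(t):=\bigvee_{i=1}^{[N_nt]}\mC_{m,n}(X_i),\qquad 0\le t\le1,
$$
where an empty maximum is $0$. The relevant scales and exponents are
\begin{gather*}
h_n:=n^{1/(2\al)},\qquad \ka:=n^{1-\al},\qquad \de=\de_m:=2m-3-(2m-2)\al,\\
\xi=\xi_m:=\frac{1-\de_+}{2\al}=\min\Big\{\frac1{2\al},\ m-1-\frac{m-2}{\al}\Big\}<1.
\end{gather*}
For $\al>\frac12$ the largest weights are of order $h_n$. For $\al<1$ about $\ka$ vertices have weight of order $\sqrt n$. We will often use the identities
\begin{equation}\label{e:ident}
\ka^{2m-2}=n^{1+\de},\qquad n(n/w)^{\de-1}=\ka^{m-1+\xi}(w/h_n)^{2\al\xi}\quad(\de>0).
\end{equation}

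The constants in our results come from two limiting models. Let $s_q$ be the area of $\Sph^q$. The \emph{local model} is $\R^q\times[1,\infty)$ with the measure $\lambda:=2\al s_q^{-1}v^{-2\al-1}\dif y\dif v$, where $(y,v)$ and $(y',v')$ are adjacent if $|y-y'|\le2(vv')^{1/q}$. Let $\omega:=2^q\operatorname{vol}\{y\in\R^q:|y|\le1\}/s_q$. For $\al>\frac12$ the neighbors of $(0,1)$ have measure $B_\al:=2\al\omega/(2\al-1)$. Hence
$$
\gamma:=\frac1{(m-2)!}\,\lambda^{m-2}\big\{(p_1,\dots,p_{m-2}):\ (0,1),p_1,\dots,p_{m-2}\text{ form a clique}\big\}
$$
is positive and finite. For $\de>0$ put $\psi:=\mathrm B(q\de/2,q/2)/\mathrm B(q/2,q/2)$, with $\mathrm B$ the beta function. For $\al>\frac12$ define
\begin{equation}\label{e:an}
a_n:=\begin{cases}
2\al\omega\gamma|\de|^{-1}h_n,&\de<0,\\
(2\al-1)\omega\gamma\,h_n\log n,&\de=0,\\
\gamma\psi|\xi|^{-1}\ka^{m-1+\xi},&\de>0,\ \de\ne1,\\
\gamma n,&\de=1.
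\end{cases}
\end{equation}

The \emph{core model} is $(0,\infty)\times\Sph^q$ with the measure $\lambda_*\otimes\sigma$, where $\lambda_*:=2\al z^{-2\al-1}\dif z$. Here $(z,\theta)$ and $(z',\theta')$ are adjacent if $|\theta-\theta'|\le2(zz')^{1/q}$. Let $F_m(z)$ be $1/(m-1)!$ times the measure of the $(m-1)$-tuples that form a clique with $(z,\theta)$. Define $F_m^\downarrow(z)$ in the same way, using only points with first coordinate less than $z$. We will see that $F_m\in L^2(\lambda_*)$ if $\al<\frac{2m-4}{2m-3}$. For such $m$, let $G_m$ be centered, jointly Gaussian variables with $\E[G_mG_{m'}]=\int F_mF_{m'}\dif\lambda_*$.

Finally, let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit rate Poisson process on $(0,\infty)$, let $T_1,T_2,\dots$ be i.i.d.\ uniform on $[0,1]$, and let $B^\circ$ be a standard Brownian bridge. These three objects and the family $(G_m)$ are independent.

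\begin{theorem}\label{t:count}
Let $d\ge2$, $m\ge3$ and $\al>0$. Then $S_n/b_n\Rightarrow S$ in $D[0,1]$, where $b_n=b_{m,n}$ and $S$ are as follows.

\noindent$(i)$ If $\frac{2m-4}{2m-3}<\al<1$, then $\frac12<\xi<1$, $b_n=a_n$, and
\begin{equation}\label{e:S}
S(t)=\lim_{A\to\infty}\Big(\sum_{j:\,\Gamma_j\le A}\Gamma_j^{-\xi}\one\{T_j\le t\}-t\int_0^Au^{-\xi}\dif u\Big).
\end{equation}
This is the zero-mean $1/\xi$-stable L\'evy process whose L\'evy measure lives on $(0,\infty)$ and has tail $y^{-1/\xi}$.

\noindent$(ii)$ If $\al=\frac{2m-4}{2m-3}$, then $b_n=a_n\sqrt{\log\ka}$. If $\al=1$, then $b_n=a_n\sqrt{\log n}$. In both cases $S$ is a standard Brownian motion.

\noindent$(iii)$ If $\al<\frac{2m-4}{2m-3}$, then $b_n=\ka^{m-1/2}$ and $S(t)=tG_m+\varsigma B^\circ(t)$, where $\varsigma^2=\int(F_m^\downarrow)^2\dif\lambda_*$.

\noindent$(iv)$ If $\al>1$, then $b_n=\sqrt n$ and $S(t)=tG+\varsigma B^\circ(t)$, where $G$ is a centered Gaussian variable independent of $B^\circ$. Here
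$$
\Var G=\lim_{n\to\infty}\frac{\Var(K_{m,n}-\mu_nN_n)}n,\qquad\varsigma^2=\lim_{n\to\infty}\frac1n\,\E\sum_{x\in\Pn}(\mC_{m,n}(x)-\mu_n)^2,
$$
and both limits exist in $(0,\infty)$.

In cases $(ii)$--$(iv)$ we take $S$ to be independent of $(\Gamma_j,T_j)_{j\ge1}$.
\end{theorem}

\begin{remark}
$(i)$ The centering in \cite{HOT} uses $\E[\mC_{m,n}(X_1)]$ in place of $\mu_n$. Conditioning on $N_n$ shows that this equals $\mu_n\E[n/(N_n+m)]=\mu_n(1+O(1/n))$, so the two centerings give the same limits. For $\al\le1$ the proof shows that $(K_{m,n}-\E K_{m,n})/b_n\Rightarrow S(1)$ as well.

\noindent$(ii)$ The limit in Theorem \ref{t:count} $(iii)$ is not a Brownian motion, because $F_m^\downarrow<F_m$. A core vertex also creates cliques that are assigned to other vertices.
\end{remark}

In Section \ref{s:mom} we estimate the number of cliques through one point and through two or more points. Section \ref{s:pp} uses these estimates to describe the unordered collection $(\mC_{m,n}(x))_{x\in\Pn}$. Section \ref{s:pf} then restores the order.

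\subsection{Moments}\label{s:mom}

Let $\Lambda_n$ be the intensity measure of $\Pn$; we refer to $\Lambda_n$-measure as \emph{mass}. By the Mecke formula \cite[Chapter 4]{LP}, expected numbers of configurations are integrals against powers of $\Lambda_n$. For a point $x$ of weight $w$ added to $\Pn$, let $f_n(w)=f_{m,n}(w)$ be the expected number of $m$-cliques containing $x$, and let $\nu_n(w):=\E[\mC_{m,n}(x)]\le f_n(w)$. Both are nondecreasing in $w$, by Lemma \ref{l:geom} $(iii)$.

For $a\ge0$ put $\varphi(a):=\sigma\{\theta:|\theta-\theta_0|\le2a^{1/q}\}$. This function is continuous, equals $1$ for $a\ge1$, and satisfies $\varphi(a)\sim\omega a$ as $a\to0$. By Lemma \ref{l:geom}, the neighbors of a point of weight $s$ that have weight in $\mathrm dv$ have mass at most
\begin{equation}\label{e:nb}
Cv^{-2\al-1}(n\wedge sv)\dif v.
\end{equation}
If $\al>\frac12$, it follows that the neighbors heavier than $v$ have mass at most $CD(s,v)$, where
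$$
D(s,v):=v^{-2\al}(n\wedge sv),\qquad D(s):=D(s,s)\le s^{2-2\al}.
$$
Our upper bounds retain only the edges from the lightest vertex of a clique to its other vertices.

\begin{proposition}\label{p:upper}
$(i)$ If $\de<0$, then $f_n(w)\le Cw$. If $\de=0$, then $f_n(w)\le Cw\log n$. If $\de>0$, then $f_n(z\sqrt n)\le C\ka^{m-1}g(z)$, where
$$
g(z)=g_m(z):=\begin{cases}z^{1\wedge2\al},&z\le1,\\ z^{2\al\xi},&z>1,\ \xi>0,\\ \log^2(ez),&z>1,\ \xi\le0.\end{cases}
$$
In particular, if $\xi>0$, then for all $w\in[1,n]$,
\begin{equation}\label{e:potter}
f_n(w)\le Ca_n(w/h_n)^{2\al\xi}.
\end{equation}
$(ii)$ If $\de>0$, then $\ka^{1-m}f_n(z\sqrt n)\to F_m(z)$ and $\ka^{1-m}\nu_n(z\sqrt n)\to F_m^\downarrow(z)$ for every $z>0$. Moreover $F_m\le Cg$, and $g\in L^2(\lambda_*)$ if $\xi<\frac12$.
\end{proposition}

\begin{proof}
$(i)$ For $\al\le\frac12$ see Lemma \ref{l:dense}. Let $\al>\frac12$. The lightest vertex of a clique through $x$ is either $x$ or a neighbor of $x$ of weight $s<w$. Therefore
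$$
f_n(w)\le CD(w)^{m-1}+C\int_1^ws^{-2\al-1}(n\wedge sw)D(s)^{m-2}\dif s.
$$
We make two reductions. The first term is at most a constant times the integral over $[w/2,w]$. For $s\ge\sqrt n$ the integrand is $s^{-1}(ns^{-2\al})^{m-1}$, so this range contributes at most a constant times the integral over $[\sqrt n/2,\sqrt n]$. Hence
$$
f_n(w)\le C\int_{1/2}^{w\wedge\sqrt n}(n\wedge sw)s^{\de-2}\dif s.
$$
The claims for $\de\le0$ follow from $n\wedge sw\le sw$. For $\de>0$ and $w=z\sqrt n$, the right side is at most $C\ka^{m-1}\int_0^{z\wedge1}(1\wedge az)a^{\de-2}\dif a$. This integral is $O(z^{1+\de})$ for $z\le1$. For $z>1$ it is $O(z^{1-\de})$ if $\de<1$ and $O(\log(ez))$ if $\de\ge1$. Finally, \eqref{e:potter} follows since $2\al\xi\le1$ and $(h_n/\sqrt n)^{2\al}=\ka$.

$(ii)$ Divide all weights by $\sqrt n$. By Lemma \ref{l:geom}, the density of $\Lambda_n/\ka$ with respect to $\lambda_*\otimes\sigma$ is bounded and tends to $1$. The indicator of adjacency converges a.e.\ to that of the core model and never exceeds it. Fatou's lemma and $(i)$ give $F_m\le Cg<\infty$, and dominated convergence then gives both limits. The integrability of $g^2$ is immediate, since $\de>0$ implies $\al<1$.
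\end{proof}

The next result gives the asymptotics at a hub.

\begin{proposition}\label{p:hub}
Let $\al>\frac12$ and $w=w(n)=o(n)$.

\noindent$(i)$ Suppose that $\de<0$ and $w\to\infty$, or that $\de=0$ and $w\asymp h_n$, or that $0<\de<1$ and $w/\sqrt n\to\infty$. Then
$$f_n(w)\sim\nu_n(w)\sim a_n(w/h_n)^{2\al\xi}.$$
$(ii)$ Suppose that $w/h_n\to y\in(0,\infty)$. If $\de=1$, then $(f_n(w)-f_n(h_n))/a_n\to2\al\log y$. If $\de>1$, then $(\E K_{m-1,n}-f_n(w))/a_n\to y^{2\al\xi}$.
\end{proposition}

\begin{proof}
Let $x=(w,\theta)$, and add to $\Pn$ a point $x'=(s,\theta')$ with uniform direction. Let $Q_n(s)$ be the expected number of $(m-1)$-cliques with lightest vertex $x'$. Let $Q_n(s,w)$ count only those whose vertices are all adjacent to $x$. Let $Q_n^\downarrow(s,w)$ count only those whose vertices are, in addition, lighter than $x$. Integrating these three functions against $\Lambda_n(\mathrm dx')$ gives $\E K_{m-1,n}$, $f_n(w)$ and $\nu_n(w)$, respectively. With $\beta:=(2-2\al)(m-2)=\de+2\al-1$, we have
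\begin{equation}\label{e:Qbd}
Q_n(s)\le Cs^\beta,\qquad Q_n^\downarrow(s,w)\le Q_n(s,w)\le Q_n(s)\varphi(sw/n).
\end{equation}
We claim that whenever $s\ge1$, $s^2/n\to0$ and $s/w\to0$,
\begin{equation}\label{e:Qas}
Q_n(s)\sim\gamma s^\beta,\qquad Q_n^\downarrow(s,w)\sim Q_n(s,w)\sim\gamma s^\beta\varphi(sw/n).
\end{equation}

Fix $L>1$. Cliques with a vertex heavier than $Ls$ contribute at most $CD(s,Ls)D(s)^{m-3}\le CL^{1-2\al}s^\beta$ to $Q_n(s)$. By Lemma \ref{l:geom} $(iv)$, the other cliques contribute $(\gamma_L+o(1))s^\beta$, where $\gamma_L\uparrow\gamma$ as $L\to\infty$. This proves the first relation in \eqref{e:Qas}, and with \eqref{e:Qbd} it gives the upper bound in the second.

For the lower bound, fix $\vep\in(0,1)$ and suppose $|\theta'-\theta|\le2(1-\vep)(sw/n)^{1/q}$. A neighbor of $x'$ with weight in $[s,Ls]$ has direction within $2(Ls^2/n)^{1/q}=o((sw/n)^{1/q})$ of $\theta'$. For large $n$, such a point and $x'$ itself are lighter than $x$, and they are adjacent to $x$ by Lemma \ref{l:geom} $(ii)$. Thus
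$$Q_n^\downarrow(s,w)\ge(\gamma_L+o(1))s^\beta\varphi\big((1-\vep)^qsw/n\big).$$
Since $\varphi((1-\vep)^qa)/\varphi(a)\to1$ uniformly in $a>0$ as $\vep\to0$, the claim follows.

Consequently, the integrands in $s$ that define $f_n(w)$ and $\nu_n(w)$ are bounded by a constant times
$$
2\al\gamma\,ns^{\de-2}\varphi(sw/n),
$$
and they are asymptotic to this expression in the range of \eqref{e:Qas}. If $\de<0$, dominated convergence gives the asymptotic value $2\al\gamma\omega w\int_1^\infty s^{\de-1}\dif s$. If $\de=0$, the range $s\le n/(w\log n)$ gives $(2\al\gamma\omega+o(1))w\log(n/w)$, and the rest is $O(w\log\log n)$. Both agree with \eqref{e:an}.

For $\de>0$ substitute $s=an/w$. Note that $\varphi$ is the distribution function of $A:=(|\Theta-\theta_0|/2)^q$, with $\Theta$ uniform on $\Sph^q$. Since $A^{2/q}$ has the beta distribution with parameters $(q/2,q/2)$, we have $\E[A^{\de-1}]=\psi$. If $\de<1$, dominated convergence gives
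$$
f_n(w)\sim\nu_n(w)\sim2\al\gamma\,n(n/w)^{\de-1}\int_0^\infty a^{\de-2}\varphi(a)\dif a=\frac{2\al\gamma\psi}{1-\de}\,n(n/w)^{\de-1}.
$$
By \eqref{e:ident}, this completes $(i)$.

For $(ii)$, note that $Q_n(s,w)=Q_n(s)$ for $s\ge n/w$, because $x$ is adjacent to every point of weight at least $n/w$. Also $w/\sqrt n\to\infty$, since $\al<1$. If $\de>1$, we obtain
$$
\E K_{m-1,n}-f_n(w)\sim2\al\gamma\,n(n/w)^{\de-1}\int_0^1a^{\de-2}(1-\varphi(a))\dif a=\frac{2\al\gamma\psi}{\de-1}\,n(n/w)^{\de-1}.
$$
If $\de=1$, substitute $s=an/h_n$. The difference of the two integrands vanishes outside a bounded range of $a$, and
$$
\frac{f_n(w)-f_n(h_n)}n\to2\al\gamma\int_0^\infty\frac{\varphi(ya)-\varphi(a)}a\dif a=2\al\gamma\log y.\qedhere
$$
\end{proof}

We turn to second moments. Let $J_{m,n}$ be the expected number of ordered pairs of $m$-cliques, possibly equal, with at least two common vertices. Write $I(\phi):=\sum_{x\in\Pn}\phi(x)-\int\phi\dif\Lambda_n$. Let $U$ count the $m$-cliques whose vertex set belongs to a given measurable family, and let $f_U(x)$ be the expected number of such cliques through an added point $x$. By the Mecke formula, $\Var U$ is the expected number of ordered pairs of such cliques that intersect. Pairs with exactly one common vertex contribute $\int f_U^2\dif\Lambda_n$. The same formula gives $\operatorname{Cov}(U,I(\phi))=\int f_U\phi\dif\Lambda_n$. Hence
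\begin{equation}\label{e:proj}
\Var\big(U-I(f_U)\big)\le J_{m,n},\qquad\Var U\le\int f_U^2\dif\Lambda_n+J_{m,n},
\end{equation}
with equality for $U=K_{m,n}$. Likewise, $\Var\mC_{m,n}(x)$ is the expected number of ordered pairs of cliques with heaviest vertex $x$ and at least one further common vertex. Therefore
\begin{equation}\label{e:l2}
\E\sum_{x=(w,\theta)\in\Pn}\big(\mC_{m,n}(x)-\nu_n(w)\big)^2\le J_{m,n}.
\end{equation}

\begin{proposition}\label{p:overlap}
Let $\al\le1$.

\noindent$(i)$ If $\de\le0$, then $\E K_{m,n}\le Cn$ and $J_{m,n}\le Cn\log^3n$. If $\al=1$, then $J_{m,n}\le Cn$.

\noindent$(ii)$ If $\de>0$, then $\E K_{m,n}\le C(n+\ka^m)\log^6n$ and $J_{m,n}\le C\ka^{2m-2}\log^6n$. If also $\al>\frac12$ and $m\ge4$, then $J_{m,n}\le C\ka^{2m-2}$.
\end{proposition}

\begin{proof}
For $\al\le\frac12$ see Lemma \ref{l:dense}. Let $\al>\frac12$. Integrating over the lightest vertex,
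$$
\E K_{m,n}\le Cn\int_1^ns^{-2\al-1}D(s)^{m-1}\dif s\le Cn\int_{1/2}^{\sqrt n}s^{\de-2\al}\dif s.
$$
This gives the bounds on $\E K_{m,n}$. By \eqref{e:ident}, it also shows that equal pairs satisfy all the bounds claimed for $J_{m,n}$.

Consider pairs with exactly $j$ common vertices, $2\le j\le m-1$. Let $p$ be the lightest common vertex and $v$ its weight. Let $x,x'$ be the lightest vertices of the two cliques, with weights $s,s'\le v$. Each of $x,x'$ either equals $p$ or is a neighbor of $p$ belonging to only one clique. The other $j-1$ common vertices are heavier than $v$ and adjacent to both $x$ and $x'$. Each therefore ranges over a set of mass at most
$$C\min\{D(s,v),D(s',v)\}\le C\sqrt{D(s,v)D(s',v)}.$$
Every remaining vertex is a heavier neighbor of $x$ or of $x'$. So the expected number of these pairs is at most $Cn\int_1^nv^{-2\al-1}A_j(v)^2\dif v$, where
$$
A_j(v):=\int_{1/2}^{v\wedge\sqrt n}s^{-2\al-1}(n\wedge sv)D(s)^{m-j-1}D(s,v)^{(j-1)/2}\dif s.
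$$
Here the case $x=p$ and the range $s>\sqrt n$ have been absorbed by the two reductions in the proof of Proposition \ref{p:upper}; the second one uses $j<m$.

In the range of integration, $D(s,v)\le D(s)=s^{2-2\al}$ and $D(s)\ge\frac12$. Hence $A_j\le CA_2$, and it remains to bound
$$
J':=n\int_1^nv^{-4\al-1}H(v)^2\dif v,\qquad H(v):=\int_{1/2}^{v\wedge\sqrt n}(n\wedge sv)^{3/2}s^{\de+2\al-4}\dif s.
$$
If $\al=1$, then $\de=-1$ and $H(v)\le Cv^{3/2}$, so $J'\le Cn$. If $\de\le0$, then $\al\ge\frac34$ and
$$H(v)\le Cv^{3/2}\int_{1/2}^vs^{2\al-5/2}\dif s\le Cv^{2\al}\log(2v),$$
so $J'\le Cn\log^3n$. If $\de>0$, rescaling by $\sqrt n$ gives
$$
J'\le\ka^{2m-2}\int_0^{\sqrt n}z^{-4\al-1}\bar H(z)^2\dif z,\qquad\bar H(z):=\int_0^{z\wedge1}(1\wedge az)^{3/2}a^{\de+2\al-4}\dif a.
$$
We have $\de\ge3-4\al$, with equality only for $m=3$. In particular $\de>\de/2\ge\frac32-2\al$, so $\bar H$ is finite. We find $\bar H(z)\le Cz^{\de+2\al}$ for $z\le1$, and $\bar H(z)\le C(z^{3-2\al-\de}+\log(ez))$ for $z>1$. Since $3-2\al-\de\le2\al$, with equality only for $m=3$, the integral over $z$ is $O(1)$ for $m\ge4$ and $O(\log n)$ for $m=3$.
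\end{proof}

\subsection{Convergence of the ranked counts}\label{s:pp}

We construct all the graphs from the same sequence $(\Gamma_j)$. For $0<u<n$, let $w_n(u)$ be the weight for which the heavier points have total mass $u$. Let $\theta_1,\theta_2,\dots$ be i.i.d.\ uniform directions, independent of $(\Gamma_j,T_j)$. Then we may take
$$
\Pn=\{x_j:\Gamma_j<n\},\qquad x_j:=(w_n(\Gamma_j),\theta_j).
$$
By Lemma \ref{l:geom} $(i)$, $w_n(u)\le Ch_nu^{-1/(2\al)}$. If $\al>\frac12$, then also $w_n(u)\sim h_nu^{-1/(2\al)}$ uniformly in $u\in[\vep,n)$, for every $\vep>0$. Put
$$
\zeta_{n,j}:=b_n^{-1}(\mC_{m,n}(x_j)-\mu_n)\quad(j\le N_n),\qquad\zeta_{n,j}:=0\quad(j>N_n).
$$

\begin{proposition}\label{p:ranked}
In case $(i)$ of Theorem \ref{t:count},
$$
\sum_j\zeta_{n,j}\toP S(1),\qquad\sum_j(\zeta_{n,j}-\Gamma_j^{-\xi})^2\toP0.
$$
In cases $(ii)$--$(iv)$, with $\varsigma:=1$ in case $(ii)$,
$$
\max_j|\zeta_{n,j}|\toP0,\qquad\sum_j\zeta_{n,j}^2\toP\varsigma^2,\qquad\Big(\sum_j\zeta_{n,j},(\Gamma_j)_j\Big)\Rightarrow\big(S(1),(\Gamma_j)_j\big).
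$$
If $m\ge4$ and $\al<\frac{2m-6}{2m-5}$, the last convergence holds jointly with
$$\ka^{3/2-m}(K_{m-1,n}-\E K_{m-1,n})\Rightarrow G_{m-1}.$$
\end{proposition}

\begin{proof}
Let first $\al\le1$. Proposition \ref{p:overlap} gives $J_{m,n}=o(b_n^2)$ and $\sqrt n\,\mu_n=o(b_n)$. For $\de>0$ this uses $b_n\ge c\ka^{m-1/2}$ and $\ka^{m-1}>\sqrt n$. By \eqref{e:proj} and \eqref{e:l2},
\begin{equation}\label{e:lin}
\begin{gathered}
\sum_j\zeta_{n,j}=\frac{K_{m,n}-\E K_{m,n}}{b_n}+o_\P(1)=\frac{I(f_n)}{b_n}+o_\P(1),\\
\sum_{j\le N_n}\Big(\zeta_{n,j}-\frac{\nu_n(w_n(\Gamma_j))}{b_n}\Big)^2\toP0.
\end{gathered}
\end{equation}
It remains to study linear statistics of the Poisson process. When $\xi>0$, let $\eta_n(u)$ denote either $f_n(w_n(u))/a_n$ or $\nu_n(w_n(u))/a_n$, extended by $0$ for $u\ge n$. By \eqref{e:potter} and Proposition \ref{p:hub} $(i)$,
\begin{equation}\label{e:eta}
\eta_n(u)\le Cu^{-\xi},\qquad\eta_n(u)\to u^{-\xi}\quad(u>0).
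\end{equation}

\smallskip\noindent\underline{\emph{Case $(i)$}}: Since $\frac12<\xi<1$, the convergence in \eqref{e:eta} holds in $L^1(0,1)$ and in $L^2(1,\infty)$. Hence $I(f_n)/a_n\toP S(1)$. Since $\sum_j\Gamma_j^{-2\xi}<\infty$ a.s., dominated convergence gives $\sum_j(\eta_n(\Gamma_j)-\Gamma_j^{-\xi})^2\to0$ a.s.

\smallskip\noindent\underline{\emph{Cases $(ii)$ and $(iii)$}}: We use Lindeberg's theorem in the following form. Suppose that
\begin{equation}\label{e:lind}
\int\phi_n^2\dif\Lambda_n\to v,\qquad\int\phi_n^2\one\{|\phi_n|>\vep\}\dif\Lambda_n\to0\quad\text{for all }\vep>0.
\end{equation}
Then $I(\phi_n)$ converges to a centered normal law with variance $v$, $\sum_{x\in\Pn}\phi_n(x)^2\toP v$, and $\max_{x\in\Pn}|\phi_n(x)|\toP0$. Under \eqref{e:lind}, any set of bounded mass contributes $o_\P(1)$ to $I(\phi_n)$. So the normal limit is independent of $(\Gamma_j)$.

In case $(iii)$, conditions \eqref{e:lind} hold for $f_n/b_n$ and $\nu_n/b_n$, with $v=\int F_m^2\dif\lambda_*$ and $v=\varsigma^2$ respectively. Indeed, by Proposition \ref{p:upper}, each of these functions is $\ka^{-1/2}$ times a function of $z=w/\sqrt n$ that converges pointwise and is dominated by $Cg\in L^2(\lambda_*)$. The same argument applies to linear combinations of $f_{m,n}/b_{m,n}$ and $f_{m-1,n}/b_{m-1,n}$. This proves the last assertion of the proposition.

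In case $(ii)$ we have $\xi=\frac12$. Put $U_n:=n$ if $\al=1$, and $U_n:=\ka$ otherwise. By Proposition \ref{p:hub} $(i)$, $\eta_n(u)\sim u^{-1/2}$ uniformly for $1\le u\le U_n/\log n$. By \eqref{e:eta}, the range $U_n/\log n\le u\le U_n$ contributes $O(\log\log n)$ to $\int\eta_n^2$. If $\al<1$ and $u>\ka$, Proposition \ref{p:upper} gives $\eta_n(u)\le C\ka^{-1/2}(\ka/u)^{1/(2\al)}$, so this range contributes $O(1)$. Therefore $\int_1^\infty\eta_n^2\dif u\sim\log U_n$. Since $\eta_n\le C$ on $[1,\infty)$, conditions \eqref{e:lind} hold with $v=1$ for the restrictions of $f_n/b_n$ and $\nu_n/b_n$ to $u>1$. The range $u\le1$ is negligible, because $\int_0^1\eta_n\dif u\le C$ and $a_n=o(b_n)$.

\smallskip\noindent\underline{\emph{Case $(iv)$}}: Let $\al>1$ and $L>1$. Consider intersecting pairs of cliques whose union contains a vertex heavier than $L$. Define $p,v,x,x'$ as in the proof of Proposition \ref{p:overlap}. Each of $x,x'$ equals $p$ or ranges over a set of mass at most $Cv$. Every other vertex is a heavier neighbor of $x$ or $x'$, so it ranges over a set of mass $O(1)$. If it must be heavier than $L$, this mass is at most $CD(s,s\vee L)\le CL^{2-2\al}$, with $s$ the weight of $x$ or $x'$. If none of these other vertices is heavier than $L$, then $v>L$. So the expected number of such pairs is at most
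\begin{equation}\label{e:trunc}
Cn\int_1^\infty v^{1-2\al}\big(\one\{v>L\}+L^{2-2\al}\big)\dif v\le CnL^{2-2\al}.
\end{equation}
This bounds the mean and the variance of the number of cliques with a vertex heavier than $L$. It also bounds the mean of $\sum_{w>L}\mC_{m,n}(x)^2$.

Now keep only the vertices of weight at most $L$; this does not change their counts $\mC_{m,n}(x)$. The directions of adjacent vertices then differ by $O(n^{-1/q})$. Partition $\Sph^q$ into $O(n)$ cells of diameter $O(n^{-1/q})$, so that each cell is within that distance of $O(1)$ others. For $k=1,2$, the statistic $\sum_{w\le L}(\mC_{m,n}(x)-\mu_n)^k$ is then a sum of $O(n)$ variables with bounded moments and a dependency graph of bounded degree. By Lemma \ref{l:geom} $(iv)$ with $s=1$, and by \eqref{e:trunc}, $\mu_n$ has a positive limit. By the same lemma, the means and variances of the two statistics, divided by $n$, converge to integrals over bounded configurations in the local model.

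For $k=2$, Chebyshev's inequality gives a law of large numbers. For $k=1$, the variance is at least the expected number of cliques on these vertices, by the covariance identities preceding \eqref{e:proj}. It is therefore of order $n$. A sum of $O(n)$ variables with bounded fourth moments, a dependency graph of bounded degree and variance of order $n$ is asymptotically normal \cite[Theorem 2.4]{Pen}. This sum is independent of the vertices heavier than $L$, and so asymptotically independent of $(\Gamma_j)$. Moreover, $\E\sum_{w\le L}(\mC_{m,n}(x)-\mu_n)^4=O(n)$, so its largest term is $o_\P(\sqrt n)$.

Letting $L\to\infty$ and using \eqref{e:trunc} proves the assertions, including the existence of the limits in Theorem \ref{t:count} $(iv)$. Finally $\varsigma>0$, because a positive proportion of the vertices have $\mC_{m,n}(x)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{t:count}}\label{s:pf}

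Give $x_j$ the label $T_j$. Listing $\Pn$ by increasing label yields a uniformly random ordering, which we may take to be $X_1,\dots,X_{N_n}$. Define
$$
\widetilde S_n(t):=\sum_j\zeta_{n,j}\one\{T_j\le t\}=t\sum_j\zeta_{n,j}+\sum_j\zeta_{n,j}\big(\one\{T_j\le t\}-t\big).
$$
We apply Lemma \ref{l:emp} to the last sum, conditionally on the graph. In case $(i)$, Proposition \ref{p:ranked} gives
\begin{equation}\label{e:unif}
\widetilde S_n(t)\toP tS(1)+\sum_j\Gamma_j^{-\xi}\big(\one\{T_j\le t\}-t\big)=S(t)\qquad\text{uniformly in }t\in[0,1].
\end{equation}
In the other cases, the last sum converges to $\varsigma B^\circ$, with $B^\circ$ independent of the limits of all statistics of the unlabelled graph. Removing finitely many of its terms changes it by $o_\P(1)$, so $B^\circ$ is also independent of $(T_j)$. Hence
\begin{equation}\label{e:joint}
\big(\widetilde S_n,(\Gamma_j,T_j)_j\big)\Rightarrow\big(S,(\Gamma_j,T_j)_j\big).
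\end{equation}

Let $\tau_n$ be the piecewise linear homeomorphism of $[0,1]$ that maps $i/N_n$ to the $i$th smallest label for $1\le i<N_n$. By the Glivenko--Cantelli theorem, $\sup_t|\tau_n(t)-t|\toP0$. The processes $S_n/b_n$ and $\widetilde S_n\circ\tau_n$ differ only in the time at which the last point $X_{N_n}$ enters. This point is chosen uniformly from $\Pn$, and $\sum_j\zeta_{n,j}^2$ is tight, so its contribution is $o_\P(1)$. Thus the $J_1$ distance between $S_n/b_n$ and $\widetilde S_n$ tends to $0$ in probability. \qed

\section{Clique maxima}\label{s:max}

Put $\Gamma^*(t):=\min\{\Gamma_j:T_j\le t\}$, with $\Gamma^*(0)=\infty$. For $t>0$ this variable is exponential with rate $t$. The processes $(\Gamma^*)^{-\xi}$ for $\xi>0$, $-\log\Gamma^*$, and $-(\Gamma^*)^{|\xi|}$ for $\xi<0$ are the extremal processes of Fr\'echet, Gumbel and Weibull type.

\begin{theorem}\label{t:max}
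Let $d\ge2$, $m\ge3$ and $\al>\frac12$, and let $b_n$ and $S$ be as in Theorem \ref{t:count}.

\noindent$(i)$ If $\al>\frac{m-2}{m-1}$, that is, $\xi>0$, then
$$
\big(S_n/b_n,\ M_n/a_n\big)\Rightarrow\big(S,\ (\Gamma^*)^{-\xi}\big)\qquad\text{in }D([0,1],\R^2).
$$
In the remaining cases $m\ge4$, and the convergence holds in $D[t_0,1]$ for every $t_0\in(0,1)$, jointly with $S_n/b_n\Rightarrow S$.

\noindent$(ii)$ If $\al=\frac{m-2}{m-1}$, that is, $\xi=0$, then $(M_n-\nu_n(h_n))/a_n\Rightarrow-\log\Gamma^*$.

\noindent$(iii)$ If $\frac{2m-4}{2m-1}<\al<\frac{m-2}{m-1}$, that is, $-\frac12<\xi<0$, then $(M_n-\E K_{m-1,n})/a_n\Rightarrow-(\Gamma^*)^{|\xi|}$.

\noindent$(iv)$ If $\al\le\frac{2m-4}{2m-1}$, that is, $\xi\le-\frac12$, then
$$
\frac{M_n-\E K_{m-1,n}}{\ka^{m-3/2}}\Rightarrow G_{m-1}-2\gamma\psi\sqrt{\Gamma^*}\,\one\{\xi=-\tfrac12\}.
$$
\end{theorem}

\begin{remark}
For $\frac{2m-4}{2m-3}<\al<1$, the limits of the sum and the maximum are driven by the same jumps. They are independent for $\al\ge1$ and for $\frac{2m-4}{2m-1}<\al\le\frac{2m-4}{2m-3}$. In case $(iv)$ they are dependent again, since $\E[G_mG_{m-1}]>0$. In cases $(iii)$ and $(iv)$ a hub forms an $m$-clique with almost every $(m-1)$-clique of the graph. The transition at $\xi=-\frac12$ occurs when the number of cliques it misses becomes smaller than the fluctuations of $K_{m-1,n}$.
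\end{remark}

To treat the four cases together, let $c_n$ and $\bar a_n$ be the centering and the scaling of $M_n$ in the theorem. Let $Z_n:=(K_{m-1,n}-\E K_{m-1,n})/\bar a_n$ in case $(iv)$, and $Z_n:=0$ otherwise. In the four cases, respectively, let $\Phi(u)$ be
$$
u^{-\xi},\qquad-\log u,\qquad-u^{|\xi|},\qquad-2\gamma\psi\sqrt u\,\one\{\xi=-\tfrac12\}.
$$
Put $\widehat\mC(x):=(\mC_{m,n}(x)-c_n)/\bar a_n-Z_n$. We first find the limit of $\widehat\mC$ at the hubs, and then show that the other vertices do not contribute.

\subsection{The hubs}

Suppose that $\xi\le0$. Then $m\ge4$ and $\de_{m-1}=\de-2+2\al>0$, so that $\xi':=\xi_{m-1}=\xi-1+1/\al<\xi+1$. Put $r_n:=\ka^{m-2+\xi'_+}\log^2n$. Comparing exponents shows that $r_n=o(\bar a_n)$. For $w\asymp h_n$, Proposition \ref{p:upper} applied to $m-1$ gives
\begin{gather}
f_{m-1,n}(w)\le Cr_n,\qquad0\le f_n(w)-\nu_n(w)\le\int_{w'>w}f_{m-1,n}\dif\Lambda_n\le Cr_n,\label{e:r1}\\
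\int_{w'\le w}f_{m-1,n}^2\dif\Lambda_n\le C\big(\ka^{2m-3}\log n+r_n^2\big).\label{e:r2}
\end{gather}
The middle bound in \eqref{e:r1} holds because deleting $x$ from a clique in which it is not heaviest leaves an $(m-1)$-clique with a vertex heavier than $w$. The last bound uses $\xi'<1$.

\begin{lemma}\label{l:hubs}
For every fixed $j$, $\widehat\mC(x_j)\toP\Phi(\Gamma_j)$.
\end{lemma}

\begin{proof}
Proposition \ref{p:hub} and \eqref{e:r1} show that $(\nu_n(w_n(u))-c_n)/\bar a_n\to\Phi(u)$ for every $u>0$. The points with weight in $[\vep h_n,h_n/\vep]$ have bounded mass, and $x_j$ is one of them with probability close to $1$ if $\vep$ is small. By the Mecke formula, it therefore suffices to add a point $x$ of weight $w\asymp h_n$ and to show that
\begin{equation}\label{e:conc}
\bar a_n^{-1}\big(\mC_{m,n}(x)-\nu_n(w)\big)-Z_n\toP0.
\end{equation}
Adding $x$ changes $Z_n$ by $o_\P(1)$, by the first bound in \eqref{e:r1}, so we may compute $Z_n$ without $x$.

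\smallskip\noindent\underline{\emph{The case $\al\ge1$}}: Consider two cliques with heaviest vertex $x$ and a further common vertex. Let $p$ be their lightest common vertex, of weight $v<w$. First integrate out the vertices other than $p$ and the lightest vertices of the two cliques; each contributes $O(1)$. The lightest vertex of the second clique is $p$ or a neighbor of $p$, and contributes $O(v)$. The lightest vertex of the first clique is a neighbor of $x$, of weight $s$ say, and $p$ is this vertex or a heavier neighbor of it. By \eqref{e:nb},
$$
\Var\mC_{m,n}(x)\le Cw\int_1^ws^{-2\al}\Big(s+s\int_s^wv^{1-2\al}\dif v\Big)\dif s\le Cw\log^2(2w)=o(a_n^2).
$$

\smallskip\noindent\underline{\emph{The case $\al<1$, $\xi>0$}}: Here $J_{m,n}=o(a_n^2)$ by Proposition \ref{p:overlap}. So \eqref{e:l2} gives
\begin{equation}\label{e:allx}
\max_{x\in\Pn}|\mC_{m,n}(x)-\nu_n(w)|=o_\P(a_n),
\end{equation}
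which proves the lemma directly.

\smallskip\noindent\underline{\emph{The case $-\frac12<\xi\le0$}}: The variable $\mC_{m,n}(x)$ counts a family of $(m-1)$-cliques with all weights below $w$. By \eqref{e:proj} for $m-1$, together with \eqref{e:r2} and Proposition \ref{p:overlap},
$$
\Var\mC_{m,n}(x)\le C\big(\ka^{2m-3}\log n+r_n^2\big)+J_{m-1,n}=o(a_n^2).
$$

\smallskip\noindent\underline{\emph{The case $\xi\le-\frac12$}}: Now $\xi'<\frac12$, so $g_{m-1}\in L^2(\lambda_*)$. The variable $U:=K_{m-1,n}-\mC_{m,n}(x)$ counts a family of $(m-1)$-cliques, each of which has a vertex with weight outside $[n/w,w]$. After division by $\sqrt n$, this interval exhausts $(0,\infty)$. By dominated convergence, as in Proposition \ref{p:upper} $(ii)$, we have $\ka^{2-m}f_U(z\sqrt n,\theta)\to0$ for all $(z,\theta)$. This function is bounded by $Cg_{m-1}(z)$, so $\int f_U^2\dif\Lambda_n=o(\ka^{2m-3})$. Now \eqref{e:proj} and Proposition \ref{p:overlap} give $\Var U=o(\bar a_n^2)$, which implies \eqref{e:conc}.
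\end{proof}

\subsection{The remaining vertices}

\begin{lemma}\label{l:rest}
For every $y>\lim_{u\to\infty}\Phi(u)$,
$$
\lim_{\vep\to0}\limsup_{n\to\infty}\P\big(\widehat\mC(x)>y\text{ for some }x=(w,\theta)\in\Pn\text{ with }w\le\vep h_n\big)=0.
$$
\end{lemma}

\begin{proof}
\underline{\emph{The case $\al\ge1$}}: Let $\Delta(x')$ be the number of heavier neighbors of $x'$ in $\Pn$. It is Poisson with bounded mean. For an added point $x$ we have $\mC_{m,n}(x)\le\sum_{x'}\Delta(x')^{m-2}$, where the sum is over the neighbors of $x$. Fix an integer $k>2\al$, expand the $k$th power, and apply the Mecke formula and H\"older's inequality. The neighbors of $x$ have mass at most $Cw$, and adding at most $k$ points increases each $\Delta(x')$ by at most $k$. Hence $\E[\mC_{m,n}(x)^k]\le Cw^k$. The expected number of vertices in question is therefore at most
$$
C(ya_n)^{-k}n\int_1^{\vep h_n}w^{k-2\al-1}\dif w\le Cy^{-k}\vep^{k-2\al}.
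$$

\smallskip\noindent\underline{\emph{The case $\al<1$, $\xi>0$}}: Combine \eqref{e:potter} with \eqref{e:allx}.

\smallskip\noindent\underline{\emph{The case $\xi=0$}}: Since $m\ge4$, Proposition \ref{p:overlap} gives $J_{m,n}\le C\ka^{2m-2}\le Ca_n^2$. By \eqref{e:l2}, the sequence $a_n^{-1}\max_{x\in\Pn}|\mC_{m,n}(x)-\nu_n(w)|$ is tight. For $w\le\vep h_n$, monotonicity, Proposition \ref{p:hub} $(ii)$ and \eqref{e:r1} give
$$\nu_n(w)\le\nu_n(\vep h_n)=c_n+(2\al\log\vep+o(1))a_n.$$
Now let $\vep\to0$.

\smallskip\noindent\underline{\emph{The case $\xi<-\frac12$}}: Here $\Phi=0$, and $\widehat\mC(x)\le0$ because $\mC_{m,n}(x)\le K_{m-1,n}$.

\smallskip\noindent\underline{\emph{The case $-\frac12\le\xi<0$}}: We show that every vertex in question misses many $(m-1)$-cliques. Put $s_n:=4^{-q}n/(2\vep h_n)$. Then $s_n\to\infty$ and $s_n^2/n\to0$. Fix two antipodal caps of Euclidean radius $\frac12$ in $\Sph^q$, and consider the vertices with weight in $[s_n,2s_n]$ and direction in one of these caps. Every direction is at distance more than $\frac12$ from one of the caps. By Lemma \ref{l:geom} $(ii)$, a point of weight at most $\vep h_n$ is adjacent to none of the vertices considered in that cap.

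Partition each cap into at most $Cn/s_n^2$ cells of diameter at most $(s_n^2/n)^{1/q}$. For large $n$, the vertices considered in one cell are pairwise adjacent. With probability tending to $1$, each cap contains at least $cns_n^{-2\al}$ of the vertices considered, that is, at least $cs_n^{2-2\al}\to\infty$ per cell on average. By convexity, each cap then contains at least
$$
c\,\frac n{s_n^2}\,s_n^{(2-2\al)(m-1)}=cns_n^{\de-1}\ge c\,\vep^{1-\de}\bar a_n
$$
cliques of size $m-1$ on these vertices, with $c$ independent of $\vep$. So, simultaneously for all vertices of weight at most $\vep h_n$,
$$
\widehat\mC(x)\le\frac{K_{m-1,n}-\E K_{m-1,n}}{\bar a_n}-Z_n-c\,\vep^{1-\de}.
$$
If $\xi=-\frac12$, the first two terms cancel. If $\xi>-\frac12$, then $Z_n=0$ and the first term is $o_\P(1)$. This follows from \eqref{e:lin} and Proposition \ref{p:ranked} for $m-1$, because $b_{m-1,n}\le C(\ka^{m-3/2}\sqrt{\log n}+r_n)=o(a_n)$. Since $\de>1$, the claim follows.
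\end{proof}

\subsection{Proof of Theorem \ref{t:max}}

Let $\widetilde M_n(t):=\max\{\mC_{m,n}(x_j):j\le N_n,\ T_j\le t\}$. For fixed $\vep$, the number of vertices heavier than $\vep h_n$ is tight. Since $\Phi$ is nonincreasing, Lemmas \ref{l:hubs} and \ref{l:rest} yield
$$
\sup_{t_0\le t\le1}\Big|\frac{\widetilde M_n(t)-c_n}{\bar a_n}-Z_n-\Phi(\Gamma^*(t))\Big|\toP0
$$
for every $t_0>0$. In case $(i)$ this also holds for $t_0=0$, because the counts are nonnegative and $\Phi(\infty)=0$.

If $S$ is stable, this and \eqref{e:unif} give uniform convergence in probability of the pair of labelled processes. Otherwise $S$ is continuous, and joint convergence follows from \eqref{e:joint}. In case $(iv)$ we have $\xi'<\frac12$, that is, $\al<\frac{2m-6}{2m-5}$. So Proposition \ref{p:ranked} shows that $Z_n\Rightarrow G_{m-1}$ jointly with \eqref{e:joint}.

Finally, apply the time change $\tau_n$ of Section \ref{s:pf} to both coordinates. The last point changes the maximum with probability tending to $0$, and $\Gamma^*$ is a.s.\ continuous at each fixed $t_0>0$. This completes the proof. \qed

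\section{Limit theorem for the global clustering coefficient}\label{s:cc}

Take $m=3$. With the normalization of \cite[Section 4]{HOT}, the global clustering coefficient is
$$
\mathsf{CC}_n:=\frac{3K_{3,n}}{\mathcal W_n},\qquad\mathcal W_n:=\sum_{x\in\Pn}\deg(x)(\deg(x)-1).
$$
Its limit law was found in \cite[Theorem 4.1]{HOT} for $\frac34<\al<1$. We extend this to the whole range in which the degrees have finite mean and tail index less than $2$.

\begin{theorem}\label{t:cc}
Let $\frac12<\al<1$, and let $b_n$ and $S$ be as in Theorem \ref{t:count} with $m=3$. Then
$$
\frac{B_\al^2n^{1/\al}}{b_n}\Big(\mathsf{CC}_n-\frac{3N_n\mu_n}{\mathcal W_n}\Big)\Rightarrow\frac{3S(1)}{\sum_j\Gamma_j^{-1/\al}}.
$$
\end{theorem}

The denominator is $\al$-stable. For $\al>\frac23$ the numerator is stable with index $\max\{2\al,\al/(2\al-1)\}$ and is built from the same points $\Gamma_j$. For $\al\le\frac23$ it is Gaussian and independent of the denominator.

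\begin{proof}
The degree of an added point of weight $w$ is Poisson with mean at most $Cw$. If $w=o(n)$, Lemma \ref{l:geom} and dominated convergence show that this mean is asymptotic to $2\al\omega w\int_1^\infty s^{-2\al}\dif s=B_\al w$. As in Lemma \ref{l:hubs}, it follows that $\deg(x_j)/h_n\toP B_\al\Gamma_j^{-1/(2\al)}$ for each $j$. The vertices of weight at most $\vep h_n$ contribute at most
$$Cn\int_1^{\vep h_n}w^{1-2\al}\dif w\le C\vep^{2-2\al}h_n^2$$
to $\E\mathcal W_n$. Hence $\mathcal W_n/(B_\al^2n^{1/\al})\toP\sum_j\Gamma_j^{-1/\al}$. Since $K_{3,n}-N_n\mu_n=b_n\sum_j\zeta_{n,j}$, Proposition \ref{p:ranked} completes the proof.
\end{proof}

\section{Appendix}

\subsection{Geometry of the graph}

The following lemma is a version of the standard approximations of the model; compare \cite[Lemmas 1, 3 and 4]{OY}.

\begin{lemma}\label{l:geom}
Let $x=(w,\theta)$ and $x'=(w',\theta')$.

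\noindent$(i)$ We have $\Lambda_n(\mathrm dx)=2\al n\rho_n(w)w^{-2\al-1}\dif w\,\sigma(\mathrm d\theta)$, where $\rho_n\le C$ and $\rho_n(w)\to1$ whenever $w/n\to0$.

\noindent$(ii)$ If $ww'\ge n$, then $x$ and $x'$ are adjacent. Otherwise they are adjacent if and only if $|\theta-\theta'|\le2\chi\,(ww'/n)^{1/q}$, where $\chi=\chi_n(w,w')$ satisfies
$$1-\big((w\vee w')/n\big)^{2/q}\le\chi\le1.$$

\noindent$(iii)$ For fixed $\theta$, the set of points of $B(o,R_n)$ adjacent to $(w,\theta)$ increases with $w$.

\noindent$(iv)$ Let $s=s(n)\ge1$ and $s^2/n\to0$. Project the directions near a fixed $\theta_0$ onto the tangent space at $\theta_0$, dilate by $(n/s^2)^{1/q}$, and divide all weights by $s$. On compact subsets of $\R^q\times[1,\infty)$, the density of the image of $s^{2\al-2}\Lambda_n$ converges uniformly to that of $\lambda$. The indicator of adjacency converges a.e.\ to that of the local model.
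\end{lemma}

\begin{proof}
Let $r,r'$ be the distances of $x,x'$ from $o$, and write $R=R_n$. Since $e^{-qr/2}=w/n$, a change of variables shows that $\rho_n(w)$ is $(1-(w/n)^{4\al/q})^q$ times a normalizing constant that tends to $1$. This proves $(i)$.

The condition $ww'\ge n$ means $r+r'\le R$, so the first part of $(ii)$ is the triangle inequality. By the hyperbolic law of cosines, the distance $d_H$ between $x$ and $x'$ satisfies
$$\cosh d_H=\cosh(r-r')+\tfrac12\sinh r\sinh r'\,|\theta-\theta'|^2.$$
Thus $d_H\le R$ if and only if $|\theta-\theta'|^2\le4\chi^2e^{R-r-r'}=4\chi^2(ww'/n)^{2/q}$, where
$$
\chi^2=\frac{(1-e^{-(R-r+r')})(1-e^{-(R+r-r')})}{(1-e^{-2r'})(1-e^{-2r})}.
$$
If $r+r'>R$, each factor in the numerator is at most the factor below it, so $\chi\le1$. Since $r,r'\le R$, we also have $\chi^2\ge(1-e^{-r'})(1-e^{-r})$. This proves $(ii)$.

If $x'$ is adjacent to $x$, the ball of radius $R$ about $x'$ contains both $o$ and $x$. Hyperbolic balls are convex, so it contains the segment between them. This proves $(iii)$. Part $(iv)$ follows from $(i)$ and $(ii)$, because the projection distorts distances and areas by a factor $1+o(1)$ near $\theta_0$.
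\end{proof}

\subsection{Moments in the dense range}

\begin{lemma}\label{l:dense}
Propositions \ref{p:upper} $(i)$ and \ref{p:overlap} hold for $0<\al\le\frac12$.
\end{lemma}

\begin{proof}
Here $\de>0$ and $\xi\le0$. By \eqref{e:nb}, the heavier neighbors of a point of weight $a\sqrt n$ have mass at most $C\ka\bar D(a)$, where $\bar D(a):=a^{2\al}\log(e/a)$ for $a\le1$ and $\bar D(a):=a^{-2\al}$ for $a>1$. Integrating over the lightest vertex gives, for $k\ge1$,
$$
f_{k+1,n}(z\sqrt n)\le C\ka^k\Big(\bar D(z)^k+\int_{n^{-1/2}}^za^{-2\al-1}(1\wedge az)\bar D(a)^{k-1}\dif a\Big).
$$
Let $k\ge2$. Since $\bar D$ is bounded, $\bar D^{k-1}\le C\bar D$ and $\bar D^k\le C\bar D^2$. So the bracket is $O(z^{2\al})$ for $z\le1$ and $O(\log^2(ez))$ for $z>1$. This proves Proposition \ref{p:upper} $(i)$. For $k=1$, the inequality $1\wedge az\le(az)^{2\al}$ shows that the bracket is $O(z^{2\al}\log n)$. Thus, with $f_{1,n}:=1$, for all $k\ge0$ and $n^{-1/2}\le z\le n^{1/2}$,
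$$
f_{k+1,n}(z\sqrt n)\le C\ka^k(1\vee z^{2\al})\log^2n.
$$
Now consider pairs of $m$-cliques with exactly $j\ge2$ common vertices, and integrate over the lightest common vertex. Since $\bar D(z)^{j-1}\le C(z^{2\al}\wedge z^{-2\al})\log n$, their expected number is at most
$$
C\int_{n^{-1/2}}^{n^{1/2}}\ka z^{-2\al-1}\big(\ka\bar D(z)\big)^{j-1}f_{m-j+1,n}(z\sqrt n)^2\dif z\le C\ka^{2m-j}\log^6n.
$$
Summing over $j$ bounds $J_{m,n}$, and the case $j=m$ bounds $\E K_{m,n}$.
\end{proof}

\subsection{Weighted empirical processes}

The following facts are classical; we include the short proof.

\begin{lemma}\label{l:emp}
For $\zeta\in\ell^2$, let $\mathbb B_\zeta(t):=\sum_j\zeta_j(\one\{T_j\le t\}-t)$. Then $\E\sup_{t}\mathbb B_\zeta(t)^2\le C\|\zeta\|_2^2$. If $\|\zeta^{(n)}\|_\infty\to0$ and $\|\zeta^{(n)}\|_2\to\varsigma$, then $\mathbb B_{\zeta^{(n)}}\Rightarrow\varsigma B^\circ$ in $D[0,1]$.
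\end{lemma}

\begin{proof}
The process $\mathbb B_\zeta(t)/(1-t)$ is a martingale on $[0,1)$. Doob's inequality on $[0,\frac12]$ and time reversal give the first claim. For the second, the finite-dimensional distributions converge by Lindeberg's theorem. Expanding the product gives, for $s\le t\le u$,
$$
\E\big[(\mathbb B_\zeta(t)-\mathbb B_\zeta(s))^2(\mathbb B_\zeta(u)-\mathbb B_\zeta(t))^2\big]\le6\|\zeta\|_2^4(u-s)^2.
$$
Such a bound, together with finite-dimensional convergence to a continuous process, implies convergence in $D[0,1]$ by \cite[Theorem 13.5]{Bil}.
\end{proof}

\end{document}
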